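\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\epsilon}

\title{On the rigid limit of compliant contact: the Painlev\'e problem has a random solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar mechanism with one unilateral contact and Coulomb friction, regularized by a damped linear or Hertzian compliance. We prove that, on an open set of slipping states, its infinite stiffness limit is a probability distribution rather than a single motion. When slipping ends, the compliant solution follows one member of a circle of rigid motions, each of which leaves the surface through infinitely many growing bounces. We find a formula for the phase on this circle. It shows that no sequence of stiffnesses gives convergence on a set of positive measure, but that for random initial data the solutions converge in law, with a uniform phase independent of the data. For Painlev\'e's rod under gravity this happens on every incline and for every positive coefficient of friction, if the damping is light. In the Painlev\'e range of friction it happens for every damping, once the incline exceeds an explicit angle.
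\end{abstract}

\section{Introduction}\label{sec:intro}

The equations of a rigid body in frictional contact with a surface need not determine its motion. Since the examples of Painlev\'e \cite{Painleve}, it has been known that they may admit no contact force (the \emph{inconsistent} case) or several (the \emph{indeterminate} case). Allowing impulsive forces restores existence for the classical rod \cite{Stewart}, but does not say which motion takes place.

The usual way to select a motion is to make the contact compliant and to let its stiffness diverge \cite{DY,McC,Zhao}. Hogan and Kristiansen \cite{HK} made this rigorous for a body that starts in a paradoxical state, and obtained an \emph{impact without collision} with a definite outcome. The passage through the singular point of G\'enot and Brogliato \cite{GB}, known as dynamic jam, was then studied in \cite{KH,NVC}, and the spatial problem in \cite{CHK}. Behind this work lies a general question, formulated by Champneys and V\'arkonyi \cite[Question 3]{CV}. What must be added to rigid body mechanics to obtain a unique forward evolution, and when does the outcome survive the limit in which the addition is removed?

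Their review singles out two ambiguities that can be reached in finite time. One is dynamic jam. The other is \emph{reverse chatter}, a sequence of bounces that grows out of rest, with impact times accumulating from the right. It was discovered by Nordmark, Dankowicz and Champneys \cite{NDC}, whose paper is the closest to this one. They found that reverse chatter comes in a one-parameter family. Using a compliant model, they concluded that under open conditions it is triggered at the end of slip, and that the ambiguity is then irresolvable. As far as we know, there has been no theorem saying which member of the family a compliant solution follows, or whether any kind of limit exists.

In this paper we answer both questions for the full nonlinear equations. The member is given by an explicit phase, logarithmic in the stiffness. A deterministic limit fails to exist along every sequence of stiffnesses, for almost every state in an open set. The limit does exist in law, and it is determined by the rigid equations and their impact law. So the ingredient missing from the rigid model is, in this case, one uniformly distributed random number. We also show that no special mechanism, forcing or large friction is needed: Painlev\'e's rod behaves in this way on any incline.

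Related ideas occur in other singular limits. Simpson and Jeffrey \cite{SJ} observed that noise randomizes the phase of orbits leaving a two-fold, a singularity that also arises in friction models \cite{SzJ}. For a non-Lipschitz point of a smooth vector field, Drivas and Mailybaev \cite{DM} related regularized limits to a limit cycle of a rescaled system. With Raibekas \cite{DMR}, they obtained a random limit (\emph{spontaneous stochasticity}) from a chaotic attractor and a random regularization. Extracting a random limit by averaging over initial conditions is also an established device; see \cite{FH}. Our equations contain neither noise nor a chaotic attractor. The randomness arises because the growth rate of the bounces depends on the initial state.

Section~\ref{sec:problem} sets up the rigid and compliant models. Section~\ref{sec:main} states Theorems~\ref{thm:phase}, \ref{thm:law} and~\ref{thm:rod}, which are proved in Sections~\ref{sec:phase}, \ref{sec:law} and~\ref{sec:rod}. Section~\ref{sec:disc} discusses their consequences and limitations, and Section~\ref{sec:conc} concludes.

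\section{The Painlev\'e problem on an incline}\label{sec:problem}

A rod of mass $m$, length $2l$ and central moment of inertia $I$ moves with one tip on or near a rough plane, inclined at an angle $\beta$. The $x$-axis points downhill and the $y$-axis is normal to the plane. We take $m$, $l$ and the gravitational acceleration as units, and put $\alpha=ml^2/I$, so that $\alpha=3$ for a uniform rod. The tip is at $(x,y)$ and the centre of mass at $(x-\cos\theta,y+\sin\theta)$. Let $v=\dot x$, $w=\dot y$, $\phi=\dot\theta$, and let $(-F_T,F_N)$ be the contact force. Then
\begin{equation}\label{eq:full}
\begin{aligned}
\dot y&=w, & \dot w&=b+CF_N-BF_T,\\
\dot\zeta&=f, & \dot v&=a+BF_N-AF_T,
\end{aligned}
\qquad F_T\in\mu F_N\Sgn v,
\end{equation}
where $\mu>0$ is the coefficient of friction, $\Sgn 0=[-1,1]$, and
\begin{equation}\label{eq:rod}
\begin{gathered}
a=\sin\beta-\phi^2\cos\theta,\qquad b=-\cos\beta+\phi^2\sin\theta,\\
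A=1+\alpha\sin^2\theta,\qquad B=\alpha\sin\theta\cos\theta,\qquad C=1+\alpha\cos^2\theta .
\end{gathered}
\end{equation}
Here $\zeta=(\theta,\Omega)$, with $\Omega=\phi+\frac{\alpha}{1+\alpha}(v\sin\theta+w\cos\theta)$. Since $\dot\phi=-\alpha(F_N\cos\theta-F_T\sin\theta)$, the contact forces cancel from $\dot\Omega$. So $f$ is a smooth function of the state $\xi=(y,w,v,\zeta)$.

Theorems~\ref{thm:phase} and~\ref{thm:law} apply to any system \eqref{eq:full} with $\zeta\in\mathbb R^d$, in which $a,b,f$ are smooth functions of $\xi$, and $A,B,C$ are smooth functions of $(y,\zeta)$ with $A>0$ and $AC>B^2$. This is the local form of a planar Lagrangian mechanism with one point contact. The vector $\zeta$ then collects the other positions and the momenta on which the contact forces do not act. We write
\[
p_\pm=C\mp\mu B,\qquad q_\pm=B\mp\mu A,\qquad S=C-B^2/A>0,
\]
and abbreviate $p=p_+$ and $q=-q_+$. Note that $S-p=qB/A$.

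\subsection{Constraint-based method}

In rigid slip with $\pm v>0$ we have $y=w=0$ and
\begin{equation}\label{eq:slip}
F_N=-b/p_\pm,\qquad \dot v=a-q_\pm b/p_\pm,\qquad \dot\zeta=f .
\end{equation}
The Painlev\'e paradox is the case $p_\pm<0$. For the rod, $p<0$ requires $\mu>\mu_P=2\sqrt{1+\alpha}/\alpha$, and then holds for $\theta\in(\theta_1,\theta_2)$, where
\begin{equation}\label{eq:theta}
\tan\theta_{1,2}=\tfrac12\Big(\mu\alpha\mp\sqrt{\mu^2\alpha^2-4(1+\alpha)}\Big).
\end{equation}

We shall be concerned with slip that ends at a state with $y=w=v=0$ and
\begin{equation}\label{eq:signs}
a>0,\qquad b<0,\qquad 0<B<\mu A .
\end{equation}
Put $\sigma=a/|b|$. In all our examples $p\sigma<q$. Then lift-off is excluded by $b<0$, backward slip by $a,q_->0$, and forward slip by $p\sigma<q$. Sticking, with $F_N=(|b|+aB/A)/S>a/q$, is admissible. So the constraint-based method makes a unique prediction: the tip sticks.

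\subsection{Compliance-based method}

Fix an exponent $\gamma\ge1$ and a damping coefficient $\delta>0$. For $0<\eps\ll1$ we set
\begin{equation}\label{eq:law}
F_N=\Lambda\Big(\frac y{\eps^2},\frac w\eps\Big),\qquad
\Lambda(Y,W)=\big[(-Y)_+^\gamma-\delta\chi(Y)W\big]_+ ,
\end{equation}
where $\chi(Y)=(-Y)^{(\gamma-1)/2}$ for $Y<0$ and $\chi(Y)=0$ otherwise. The stiffness is $\eps^{-2\gamma}$. For $\gamma=1$ this is the linear spring and dashpot of \cite{HK}. For $\gamma=3/2$ it is the damped Hertz law of \cite{Tsuji}. Solutions are understood in the sense of Filippov \cite{Fil}. The value of $F_N$ at $y=0$ is immaterial, because $w=0$ almost everywhere on that set of times.

Two scalings reduce \eqref{eq:full} to the system
\begin{equation}\label{eq:frozen}
Y'=W,\quad W'=b+(C-\mu B\varsigma)\Lambda,\quad V'=a+(B-\mu A\varsigma)\Lambda,\quad \varsigma\in\Sgn V,
\end{equation}
with $\Lambda=\Lambda(Y,W)$. We call \eqref{eq:frozen} \emph{frozen} when its coefficients are constant, and we then also allow $\delta=0$. For $V>0$ it reads $W'=b+p\Lambda$, $V'=a-q\Lambda$. While $V\equiv0$ it reads $W'=b-aB/A+S\Lambda$.

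The first scaling, familiar from \cite{DY,McC,HK,NDC}, describes the \emph{layer} near a state with $y=w=v=0$:
\begin{equation}\label{eq:layer}
t=t_0+\eps\tau,\qquad y=\eps^2Y,\qquad w=\eps W,\qquad v=\eps V .
\end{equation}
The second describes a collision at speed $r\ge\eps$:
\begin{equation}\label{eq:impact}
t=t_0+r\rho\tau,\quad y=r^2\rho Y,\quad w=rW,\quad v=rV,\qquad
\rho=\Big(\frac\eps r\Big)^{\frac{2\gamma}{\gamma+1}}\le\frac\eps r .
\end{equation}
Since $\Lambda(k^2Y,k^{\gamma+1}W)=k^{2\gamma}\Lambda(Y,W)$ for $k>0$, it gives \eqref{eq:frozen} with $(a,b)$ replaced by $(\rho a,\rho b)$.

\subsection{Impact law and reverse chatter}

A \emph{take-off} is an instant at which $y=0$ and $w>0$, or $Y=0$ and $W>0$. The \emph{impact problem} is the frozen system with $a=b=0$ and initial condition $(0,-1,\nu)$. We call $\nu>0$ a \emph{sticking ratio} if $V$ reaches zero at a time when $\Lambda>0$. If $0<B<\mu A$, the solution then takes off with $V=0$ and some speed $W=R(\nu)$; see Lemma~\ref{lem:impact}. This defines the rigid impact law
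\begin{equation}\label{eq:R}
(w,v)\mapsto\big(R(v/|w|)\,|w|,\,0\big),\qquad \zeta\ \text{unchanged},
\end{equation}
where $R$ is computed from $A,B,C$ at the point of impact.

Under \eqref{eq:signs}, a small flight that starts with $(w,v)=(r,0)$ lands with $(w,v)\approx(-r,2\sigma r)$. So successive take-off speeds have approximately the ratio
\begin{equation}\label{eq:g}
g=R(2\sigma).
\end{equation}
This \emph{multiplier} can exceed one, because the impact converts tangential into normal velocity. A \emph{reverse chatter} from a state $\xi_*$ at time $t_*$ is a motion for $t>t_*$ that consists of free flights and impacts \eqref{eq:R}, with impact times $t_k\downarrow t_*$ as $k\to-\infty$, and with $\xi(t)\to\xi_*$ as $t\downarrow t_*$.

\section{Main Results}\label{sec:main}

A slipping state is specified by $z=(v,\zeta)$ with $v\neq0$. We make the following hypotheses at a state $z_0$. Theorem~\ref{thm:rod} verifies all of them for the rod.

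\begin{itemize}
\item[(H1)] The rigid slip \eqref{eq:slip} from $z_0$ has $p_\pm>0$ and $b<0$ up to and including the first time $t_*$ at which $v=0$, and $\dot v(t_*)\ne0$. We denote the final state by $\xi_*=(0,0,0,\zeta_*)$.
\item[(H2)] At $\xi_*$ the inequalities \eqref{eq:signs} hold, $2\sigma$ is a sticking ratio, and $g>1$.
\item[(H3)] The \emph{layer orbit} escapes. That is, the solution of \eqref{eq:frozen}, frozen at $\xi_*$ and starting from $\big(-(|b|/p_\pm)^{1/\gamma},0,0\big)$, has a sequence of take-offs along which $W\to\infty$ and $V/W\to0$.
\end{itemize}
These conditions turn out to be open, so $t_*$, $\zeta_*$ and $g$ are functions of $z$ near $z_0$. For the random limit we also need $g$ to vary.
\begin{itemize}
\item[(H4)] Near $z_0$, the preimage of every Lebesgue null set under $z\mapsto g(z)$ is a null set.
\end{itemize}

Let $\xi_\eps(z)$ be any solution of \eqref{eq:full}, \eqref{eq:law} with $(v,\zeta)(0)=z$ and $|y(0)|/\eps^2+|w(0)|/\eps$ bounded by a fixed constant. For instance, one may take $y(0)=w(0)=0$. In probabilistic statements the choice is assumed measurable. We compare motions on $[0,T]$ in the norm
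\[
\|\xi\|=\sup_{[0,T]}\big(|y|+|\zeta|\big)+\int_0^T\big(|w|+|v|\big)\,dt .
\]

The first theorem identifies the rigid motion that a compliant solution follows.

\begin{theorem}\label{thm:phase}
Assume (H1)--(H3). There are a closed ball $\UU$ centred at $z_0$, a time $T>\max_\UU t_*$, a continuous function $K:\UU\to(0,\infty)$, and motions $\xi(z,\psi)$ on $[0,T]$, depending continuously on $(z,\psi)\in\UU\times\mathbb R/\mathbb Z$, with the following properties.
\begin{itemize}
\item[(a)] The motion $\xi(z,\psi)$ is the rigid slip from $z$ up to $t_*(z)$, followed by a reverse chatter whose impact times satisfy
\begin{equation}\label{eq:times}
t_k-t_*\sim\frac{2\,g^{k+\psi}}{|b|(g-1)}\qquad(k\to-\infty).
\end{equation}
In particular, different phases $\psi$ give different motions.
\item[(b)] As $\eps\to0$, uniformly in $z\in\UU$,
\begin{equation}\label{eq:phase}
\big\|\xi_\eps(z)-\xi\big(z,\psi_\eps(z)\big)\big\|\to0,\qquad
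\psi_\eps(z)=\frac{\ln\eps+\ln K(z)}{\ln g(z)}\pmod 1 .
\end{equation}
\end{itemize}
\end{theorem}

The second theorem describes the rigid limit. Let $\Psi$ be uniformly distributed on $\mathbb R/\mathbb Z$.

\begin{theorem}\label{thm:law}
Assume (H1)--(H3).
\begin{itemize}
\item[(a)] For every $z\in\UU$, the set of limit points of $\xi_\eps(z)$ as $\eps\to0$ is the whole circle $\{\xi(z,\psi):\psi\in\mathbb R/\mathbb Z\}$. It does not contain the sticking motion.
\item[(b)] Fix $z\in\UU$ and let $\eps=e^{-L\Xi}$, where $\Xi>0$ is any random variable with a density. Then $\xi_\eps(z)\to\xi(z,\Psi)$ in law as $L\to\infty$.
\end{itemize}
Assume also that (H4) holds on $\UU$.
\begin{itemize}
\item[(c)] Let $z$ be random with any probability density on $\UU$. Then, as $\eps\to0$,
\[
\big(z,\xi_\eps(z)\big)\to\big(z,\xi(z,\Psi)\big)\quad\text{in law},
\]
where $\Psi$ is independent of $z$.
\item[(d)] For every sequence $\eps_j\to0$ and almost every $z\in\UU$, every point of the circle is a limit point of $\xi_{\eps_j}(z)$.
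\end{itemize}
\end{theorem}

The third theorem shows that all this happens for the rod under gravity alone.

\begin{theorem}\label{thm:rod}
Consider the rod \eqref{eq:rod}, with any $\alpha>0$, $\mu>0$, $\gamma\ge1$ and $\beta\in(0,\pi/2)$.
\begin{itemize}
\item[(a)] There is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0)$, hypotheses (H1)--(H4) hold on a non-empty open set of slipping states.
\item[(b)] If $\mu>\mu_P$ and $\beta>\pi/2-\theta_2$, the same is true for every $\delta>0$.
\end{itemize}
\end{theorem}

For the uniform rod with $\mu=1.4$, the example of \cite{HK}, part (b) covers every incline steeper than $20.1^\circ$.

\begin{remark}\label{rem:general}
The verification of (H2) and (H3) in Section~\ref{sec:rod} uses only the values of the coefficients at $\xi_*$. A constant force applied at the contact point gives $(a,b)$ any prescribed value there. Hence \emph{every} mechanism with a Painlev\'e configuration has, for every $\delta>0$, a load under which (H1)--(H3) hold. For light damping it suffices that $0<|B|<\mu A$ somewhere.
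\end{remark}

\begin{remark}
Reverse chatter, its one-parameter family and its onset at the end of slip are due to \cite{NDC}. What we claim as new is the convergence theorem with the phase \eqref{eq:phase}, the limit law, the failure of every subsequence, and Theorem~\ref{thm:rod}.
\end{remark}

\section{Proof of Theorem~\ref{thm:phase}: the phase}\label{sec:phase}

The compliant motion has three stages.
\begin{itemize}
\item Slipping (Section~\ref{sec:slipping}). The solution follows the rigid slip and arrives at the starting point of the layer orbit.
\item Growth (Sections~\ref{sec:bounce} and~\ref{sec:escape}). The tip starts to bounce, and the $n$th take-off has speed close to $\eps Kg^n$.
\item Rigid chatter (Sections~\ref{sec:rigid} and~\ref{sec:match}). After about $\ln\eps^{-1}/\ln g$ bounces the speed is of order one, and the solution follows a rigid reverse chatter.
\end{itemize}
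Because the number of bounces diverges, the errors in them have to be summable. We begin with the estimate that ensures this. Throughout, $c$ denotes positive constants independent of $\eps$ and $z$.

\subsection{A comparison lemma}

\begin{lemma}\label{lem:comp}
Let $X=(Y,W,V)$ solve the frozen system on $[0,L]$, with $|X|\le M$. Suppose that either $b\le-1/M$, or $|Y|+|W|\ge1/M$ on $[0,L]$. Let $\tilde X$ solve \eqref{eq:frozen} with $|\tilde X(0)-X(0)|\le\eta$, and with time-dependent coefficients (including $\delta$) that stay within $\eta$ of the frozen ones as long as $|\tilde X-X|\le1$. Then
\[
\sup_{[0,L]}|\tilde X-X|\le c\eta\qquad\text{for }\eta\le1/c .
\]
The constant depends only on $L$, $M$, $\gamma$ and bounds on the coefficients and on $1/A$. The same holds for the $(Y,W)$-equations with $\varsigma$ fixed at $\pm1$.
\end{lemma}

\begin{proof}
We work up to the first time at which the two solutions differ by a small fixed amount; the estimate shows that this time is not reached. The change of coefficients amounts to an additive forcing of size $\OO(\eta)$. Let $\Delta$ denote differences between the two solutions.

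The variable $Q=W-BV/A$ satisfies $Q'=b-aB/A+S\Lambda$, which does not contain $\varsigma$. Since $\Sgn$ is monotone and $\Lambda\ge0$, we also have $|\Delta V|'\le c(|\Delta\Lambda|+\eta)$. So $D=|\Delta Y|+|\Delta Q|+|\Delta V|$ satisfies
\[
D'\le c\big(D+\eta+|\Delta\Lambda|\big),\qquad |\Delta\Lambda|\le cD+\delta|W||\Delta\chi| .
\]

The functions $Y$ and $W$ are Lipschitz. If $b\le-1/M$, then $Y''<0$ near $(Y,W)=(0,0)$. Under either hypothesis we can therefore cut $[0,L]$ into a bounded number of intervals $J$, on each of which either $|Y|\ge1/c$ or $Y$ is monotone. In the first case $|\Delta\chi|\le cD$. In the second case put $h=\sup_J|\Delta Y|$, and let $\tau_J$ be the left end of $J$. As $\chi$ is non-increasing and $|W|\,d\tau=|dY|$,
\[
\int_J|W||\Delta\chi|\,d\tau\le\int_{-M}^M\big(\chi(Y-h)-\chi(Y+h)\big)\,dY\le ch\le cD(\tau_J)+c|J|\sup_JD .
\]
In both cases $\sup_JD\le c(D(\tau_J)+\eta)+c|J|\sup_JD$. Subdividing does not increase $c$, so we may assume $c|J|\le\frac12$. Induction over the intervals gives the result. For fixed $\varsigma$, use $W$ in place of $Q$ and omit $V$.
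\end{proof}

In particular, such solutions are forward unique. A take-off is a transversal crossing, so its time and state change by $\OO(\eta)$.

\begin{lemma}\label{lem:impact}
Consider the frozen system with $a=b=0$, $0<B<\mu A$ and $\delta\ge0$.
\begin{itemize}
\item[(a)] If $V(0)=0$, and either $Y(0)<0$ or $Y(0)=0>W(0)$, then $V\equiv0$, and $Y<0$ for $\tau>0$ until a take-off occurs in finite time.
\item[(b)] The sticking ratios form an interval $(0,\nu_{\max})$, with $\nu_{\max}=\infty$ if $p\le0$. Being a sticking ratio is an open condition on $\nu$ and the coefficients, and $R$ is locally Lipschitz in all of these.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|V|'\le-q\Lambda$ wherever $V\ne0$. So $V\equiv0$ and $W'=S\Lambda\ge0$. While $W\le0$, the variable $Y$ is negative and non-increasing, and $\Lambda\ge(-Y)^\gamma$. Hence $W$ becomes positive. It never decreases, so $Y$ reaches zero with $W>0$.

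(b) While $V>0$, the pair $(Y,W)$ solves $Y''=p\Lambda$, independently of $\nu$, and $V=\nu-q\int_0^\tau\Lambda$. Along this solution $\Lambda$ can first vanish only when $W>0$, and it then stays zero. So $\nu_{\max}=q\int_0^\infty\Lambda$. If $p\le0$, then $W\le-1$ and the integral diverges. By Lemma~\ref{lem:comp}, $\nu_{\max}$ is lower semicontinuous in the coefficients. For $\nu<\nu_{\max}$, part (a) gives a take-off, and $(Y,W)\neq(0,0)$ throughout. Lemma~\ref{lem:comp} then shows that $R$ is locally Lipschitz.
\end{proof}

\subsection{Slipping}\label{sec:slipping}

\begin{lemma}\label{lem:slip}
Assume (H1). Uniformly for $z$ near $z_0$, the solution $\xi_\eps(z)$ first reaches $v=0$ at a time $t_\eps=t_*+\OO(\eps)$. On $[0,t_\eps]$ it is within $\OO(\eps)$ of the rigid slip. At $t_\eps$,
\[
(y/\eps^2,w/\eps)=\big(-(|b|/p_\pm)^{1/\gamma},0\big)+o(1).
\]
\end{lemma}

\begin{proof}
Continue the solution of \eqref{eq:slip} slightly beyond $t_*$. We argue for as long as $v$ keeps its sign and $(v,\zeta)$ stays near this solution. The variables $(Y,W)=(y/\eps^2,w/\eps)$ satisfy $Y'=W$, $W'=b+p_\pm\Lambda$ in the time $t/\eps$.

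First freeze $b<0$ and $p_\pm>0$, and put
\[
H=\tfrac12W^2-bY+p_\pm\Pi(Y)+\text{const},\qquad \Pi(Y)=\frac{(-Y)_+^{\gamma+1}}{\gamma+1},
\]
with the constant chosen so that $\min H=0$. This function is proper, and it vanishes only at the equilibrium $(-(|b|/p_\pm)^{1/\gamma},0)$. Moreover
\[
H'=p_\pm W\big(\Lambda-(-Y)_+^\gamma\big)\le0,
\]
with equality only if $Y\ge0$ or $W=0$. No solution stays in $Y\ge0$, where $Y''=b$. The semiflow is continuous by Lemma~\ref{lem:comp}, so the invariance principle gives $H\downarrow0$. By Dini's theorem this convergence is uniform on compact sets of initial data and coefficients.

Choose $H_0\ge3$ larger than the initial values of $H$. Given $\eta\in(0,1)$, choose $L$ so that every frozen solution with $H\le H_0$ has $H\le\eta$ after time $L$. On a scaled interval of length $L$ on which $(Y,W)$ is bounded, the true coefficients vary by $\OO(\eps)$. By Lemma~\ref{lem:comp}, for small $\eps$ the true value of $H$ rises by at most $\eta$ on such an interval and is at most $2\eta$ at its end. By induction, $(Y,W)$ stays bounded, and $H\le3\eta$ after the first interval.

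Now let $\tilde v=v-(q_\pm/p_\pm)w$. Then
\[
\dot{\tilde v}=a-q_\pm b/p_\pm-w\,\frac{d}{dt}(q_\pm/p_\pm),
\]
and the last derivative is bounded, since $q_\pm/p_\pm$ depends only on $(y,\zeta)$. As $y=\OO(\eps^2)$ and $w=\OO(\eps)$, the pair $(\tilde v,\zeta)$ solves \eqref{eq:slip} up to errors $\OO(\eps)$. Gronwall's inequality and $\dot v(t_*)\neq0$ finish the proof.
\end{proof}

\subsection{One bounce}\label{sec:bounce}

From now on we treat $t$ as an additional component of $\zeta$. Let $P$ send a rigid take-off $(0,r,0,\zeta)$ to the next one, after a flight and an impact \eqref{eq:R}. Write
\begin{equation}\label{eq:P}
P(r,\zeta)=\big(rG(r,\zeta),\ \zeta+rZ(r,\zeta)\big).
\end{equation}

\begin{lemma}\label{lem:bounce}
Assume (H2). There are $c_0>0$ and a neighbourhood $\NN$ of $\zeta_*$ such that $G$ and $Z$ are Lipschitz on $[0,c_0]\times\NN$, with $\inf G>1$. Here $G(0,\zeta)$ is the multiplier \eqref{eq:g} at $(0,0,0,\zeta)$.

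Suppose that a compliant solution takes off from $(0,r,v,\zeta)$, with $\zeta\in\NN$, $r\le c_0$ and $\eps+|v|\le c_0r$. Then it has a next take-off $(0,r_+,v_+,\zeta_+)$, and
\begin{equation}\label{eq:bounce}
|(r_+,\zeta_+)-P(r,\zeta)|\le c(\eps+|v|),\qquad |v_+|\le c\eps .
\end{equation}
The contact in between lasts a time $\OO(\eps)$, and the state stays within $cr$ of $(0,0,0,\zeta)$.

For the frozen system, \eqref{eq:bounce} holds with $\eps=1$ and $P(r)=gr$, without an upper bound on $r$. The constants are then locally uniform in the coefficients, including $\delta\ge0$.
\end{lemma}

\begin{proof}
During the flight $F_N=0$. Divide $w$, $v$, the elapsed time and the increment of $\zeta$ by $r$, and divide $y$ by $r^2$. The resulting equations are smooth up to $r=0$. At $r=0$ the flight is a parabola. It lands transversally at scaled time $2/|b|$, with scaled velocities $-1$ and $v/r+2\sigma$. So the scaled landing data are smooth functions of $(r,v/r,\zeta)$. For small $c_0$ and $\NN$, the landing ratio $\nu$ is close to $2\sigma$, and hence is a sticking ratio. With $v=0$, Lemma~\ref{lem:impact}(b) now gives the statements about $G$ and $Z$. A non-zero $v$ changes the outcome of the rigid flight and impact by $\OO(|v|)$.

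For the compliant contact use \eqref{eq:impact}, with the landing speed $\hat r$ in place of $r$. Compare with the impact problem that has the same ratio $\nu$ and is frozen at the landing point. On bounded scaled time intervals, $y$ and $\zeta$ change by $\OO(\hat r\rho)$, so all the coefficients differ by $\OO(\rho)$. By Lemma~\ref{lem:comp}, take-off occurs after a bounded scaled time, with $W=R(\nu)+\OO(\rho)$ and $V=\OO(\rho)$. Since $\hat r\rho\le\eps$, this proves \eqref{eq:bounce} and the bounds that follow it.

In the frozen system the flight is an exact parabola and the coefficients do not vary, so $r$ need not be small.
\end{proof}

At every take-off after the first, \eqref{eq:bounce} gives $|v|\le c\eps$. We can therefore fix $c_1>0$ with the following property. After a take-off with
\begin{equation}\label{eq:launch}
\eps+|v|<c_1r ,
\end{equation}
Lemma~\ref{lem:bounce} applies repeatedly, as long as $r\le c_0$ and $\zeta\in\NN$, and each bounce multiplies $r$ by at least a fixed factor greater than one.

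\subsection{Escape from the layer}\label{sec:escape}

By (H3), the layer orbit of $z_0$ has a take-off with $1+|V|<c_1W$. We give it the number $0$. By Lemma~\ref{lem:comp}, it persists and varies continuously when the coefficients and the starting point are perturbed. By Lemma~\ref{lem:bounce}, it is followed by take-offs $n=1,2,\dots$ with geometrically growing speeds $W_n$ and bounded $V_n$. Hence
\begin{equation}\label{eq:open}
\text{(H2) and (H3) together are open in the coefficients and in }\delta\ge0 .
\end{equation}
Furthermore, $\ln(W_{n+1}/gW_n)=\OO(1/W_n)$ for $n\geq1$, which is summable. So
\begin{equation}\label{eq:K}
K(z)=\lim_{n\to\infty}g(z)^{-n}W_n(z)
\end{equation}
exists uniformly for $z$ near $z_0$, and is positive and continuous.

\subsection{Rigid reverse chatter}\label{sec:rigid}

\begin{lemma}\label{lem:rigid}
There is $s_0>0$ such that, for $z$ near $z_0$ and $s\in(0,s_0]$, there is exactly one orbit $(r_k,\zeta_k)_{k\le0}$ of $P$ with
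\begin{equation}\label{eq:asym}
g^{-k}r_k\to s,\qquad\zeta_k\to\zeta_*\qquad(k\to-\infty).
\end{equation}
Each of its points depends continuously on $(z,s)$, and
\begin{equation}\label{eq:tail}
\big|\ln\big(r_k/(sg^k)\big)\big|+|\zeta_k-\zeta_*|\le csg^k .
\end{equation}
\end{lemma}

\begin{proof}
Write $r_k=sg^ke^{\ell_k}$ and $\zeta_k=\zeta_*+u_k$. An orbit satisfies \eqref{eq:asym} if and only if
\begin{equation}\label{eq:fix}
\ell_k=\sum_{i<k}\ln\frac{G(r_i,\zeta_i)}{g},\qquad u_k=\sum_{i<k}r_iZ(r_i,\zeta_i).
\end{equation}
Use the norm $|\ell|_g=\sup_{k\le0}g^{-k}|\ell_k|$, and recall that $G(0,\zeta_*)=g$. On the set $|\ell|_g\le s^{1/3}$, $|u|_g\le s^{2/3}$, the two right-hand sides have norms at most $c(s+|u|_g)$ and $cs$. Their differences are bounded by
\[
c\big(s|\Delta\ell|_g+|\Delta u|_g\big)\qquad\text{and}\qquad cs\big(|\Delta\ell|_g+|\Delta u|_g\big).
\]
For small $s$, therefore, \eqref{eq:fix} maps this set into itself and contracts the norm $\sqrt s\,|\ell|_g+|u|_g$. The fixed point satisfies \eqref{eq:tail}.

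Any orbit with \eqref{eq:asym} has $u_k,\ell_k=\OO(g^k)$, by \eqref{eq:fix}. Its tail $k\le k_0$, renumbered, has parameter $sg^{k_0}$ and norms $\OO(g^{k_0})$. For very negative $k_0$ this tail lies in the corresponding set above. So two such orbits share a tail, and hence coincide. Continuity follows from uniqueness, because \eqref{eq:tail} passes to termwise limits.
\end{proof}

Each orbit defines a reverse chatter from $\xi_*$. Replacing $s$ by $s/g$ only renumbers the bounces, so the motion depends on $s$ through
\[
\psi=\ln s/\ln g\pmod1 .
\]
Take the representative $s\in(s_0/g,s_0]$. Take-off $k=0$ then occurs later than $t_*+T_1$, for a constant $T_1>0$. Choose $\UU$ so small that some $T$ satisfies $t_*(z)<T<t_*(z)+T_1$ for all $z\in\UU$. Let $\xi(z,\psi)$ be the rigid slip followed by this reverse chatter.

On $[t_*,t_k]$ the state is within $csg^k$ of $\xi_*$, and on $[t_k,T]$ there are finitely many flights. So $\xi(z,\psi)$ is continuous in $(z,\psi)$. The flight times are $t_{k+1}-t_k\sim2sg^k/|b|$, and summing them gives \eqref{eq:times}. The times $t_k$ are the zeros of $y$ after $t_*$, so the motion determines $\psi$. This proves part (a).

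\subsection{Completing the proof of Theorem~\ref{thm:phase}}\label{sec:match}

Apply the scaling \eqref{eq:layer} at $t_0=t_\eps$. By Lemmas~\ref{lem:slip} and~\ref{lem:comp}, the scaled solution converges to the layer orbit on bounded $\tau$-intervals, uniformly in $z$. Number its take-offs accordingly, and denote their data by $(r_n^\eps,v_n^\eps,\zeta_n^\eps)$. For each fixed $n\ge0$,
\begin{equation}\label{eq:start}
r_n^\eps/\eps\to W_n(z),\qquad v_n^\eps/\eps\to V_n(z),\qquad\zeta_n^\eps=\zeta_*+\OO(\eps).
\end{equation}
So \eqref{eq:launch} holds at $n=0$, and the speeds grow geometrically from there on. Since $|\zeta^\eps_{n+1}-\zeta^\eps_n|\le cr^\eps_n$, it follows that
\begin{equation}\label{eq:drift}
|\zeta_n^\eps-\zeta_*|\le cr_n^\eps .
\end{equation}
Thus Lemma~\ref{lem:bounce} remains applicable up to and including the first $n$ at which $r_n^\eps$ exceeds a small constant $\bar r$. In this range, for $n\ge1$, \eqref{eq:bounce} and \eqref{eq:drift} give
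\[
\ln\frac{r^\eps_{n+1}}{g\,r^\eps_n}=\OO\Big(r_n^\eps+\frac\eps{r_n^\eps}\Big),\qquad g=g(z).
\]
One error term grows geometrically and the other decays geometrically. Summing from a fixed $N\ge1$, we obtain for $n\ge N$
\begin{equation}\label{eq:sum}
\Big|\ln\frac{r_n^\eps}{\eps Kg^n}\Big|\le cr_n^\eps+E(N,\eps),\qquad
E(N,\eps)=\frac{c\eps}{r_N^\eps}+\Big|\ln\frac{r_N^\eps}{\eps Kg^N}\Big| .
\end{equation}
By \eqref{eq:start} and \eqref{eq:K},
\begin{equation}\label{eq:E}
\lim_{N\to\infty}\ \limsup_{\eps\to0}\ \sup_{z\in\UU}E(N,\eps)=0 .
\end{equation}
The constants here do not depend on $s_0$, so we may assume that $s_0$ was chosen much smaller than $\bar r$. By \eqref{eq:sum}, the range of validity then contains all $n$ with $\eps Kg^n\le s_0$, once $\eps$ is small.

Now take any sequences $\eps_j\to0$ and $z_j\to z$ in $\UU$. Define $n_j\to\infty$ by
\[
s_j=\eps_jK(z_j)g(z_j)^{n_j}\in\big(s_0/g(z_j),s_0\big].
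\]
The phase of $s_j$ is exactly $\psi_{\eps_j}(z_j)$. Pass to a subsequence along which $s_j\to s$ and, for each $k\le0$, the data of take-off $n_j+k$ converge to some $(r_k,0,\zeta_k)$. By \eqref{eq:bounce}, the limits form an orbit of $P$. By \eqref{eq:drift}--\eqref{eq:E}, they satisfy $r_k\le c\,g^k$ and
\[
\big|\ln\big(r_k/(sg^k)\big)\big|+|\zeta_k-\zeta_*|\le cr_k .
\]
So they form the orbit of Lemma~\ref{lem:rigid} with parameter $s$. Let $\psi$ be its phase.

Fix $k$. Before $t_*$, Lemma~\ref{lem:slip} gives convergence to the rigid slip. Between $t_*$ and $t_k$, both $\xi_{\eps_j}(z_j)$ and $\xi(z,\psi)$ are within $cg^k+o(1)$ of $\xi_*$. After $t_k$ there are finitely many flights, which converge, separated by contacts of duration $\OO(\eps_j)$ with bounded velocities. Letting $j\to\infty$ and then $k\to-\infty$, we get $\xi_{\eps_j}(z_j)\to\xi(z,\psi)$. By continuity, $\xi(z_j,\psi_{\eps_j}(z_j))$ has the same limit. Since the sequences were arbitrary and $\UU$ is compact, \eqref{eq:phase} follows. \qed

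\section{Proof of Theorem~\ref{thm:law}: the random limit}\label{sec:law}

By Theorem~\ref{thm:phase}, it is enough to study the phase $\psi_\eps(z)$.

(a) As $\eps\to0$, the phase runs round $\mathbb R/\mathbb Z$ infinitely often. The circle of motions is compact, so it is exactly the set of limit points. None of its members has $y\equiv0$.

(b) Let $m\ne0$ be an integer. Then
\[
\big|\mathbb E\,e^{2\pi im\psi_\eps}\big|=\big|\mathbb E\,e^{-2\pi imL\Xi/\ln g}\big|\to0
\]
by the Riemann--Lebesgue lemma. So $\psi_\eps\to\Psi$ in law. Since $\eps\to0$ almost surely, \eqref{eq:phase} gives the claim.

(c) Let $h\in L^1(\UU)$, and let $m\neq0$ be an integer. Let $\lambda$ be the image of the complex measure
\[
h(z)\,e^{2\pi im\ln K(z)/\ln g(z)}\,dz
\]
under the map $z\mapsto\omega=1/\ln g(z)$. It does not depend on $\eps$, and by (H4) it is absolutely continuous. The Riemann--Lebesgue lemma gives
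\[
\int_\UU h(z)\,e^{2\pi im\psi_\eps(z)}\,dz=\int e^{2\pi im\omega\ln\eps}\,d\lambda(\omega)\to0 .
\]
Products of a continuous function of $z$ with $e^{2\pi im\psi}$, $m\in\mathbb Z$, span a dense subspace of $C(\UU\times\mathbb R/\mathbb Z)$. Hence $(z,\psi_\eps(z))\to(z,\Psi)$ in law, with $\Psi$ independent of $z$. Now apply the continuous map $(z,\psi)\mapsto(z,\xi(z,\psi))$ and use \eqref{eq:phase}.

(d) Let $J$ be an open arc and $j_0\in\mathbb N$. Let $\mathcal E$ be the set of $z$ such that $\psi_{\eps_j}(z)\notin J$ for all $j\ge j_0$. If $\mathcal E$ had positive measure, we could take $z$ uniform on $\mathcal E$ in the proof of (c). The probability that $\psi_{\eps_j}(z)\in J$ would then tend to $|J|>0$, which is absurd. Taking a countable union over $j_0$ and over arcs with rational ends, we see that for almost every $z$ every phase is a limit point of $\psi_{\eps_j}(z)$. \qed

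\section{Proof of Theorem~\ref{thm:rod}: the rod}\label{sec:rod}

We let the tip slip \emph{uphill}, with $v<0$, into a state $\xi_*$ that satisfies \eqref{eq:signs}. There $p_->0$ and $\dot v=a+q_-|b|/p_->0$. So (H1) holds at any point $z_0$ of the slip orbit shortly before $\xi_*$. The layer orbit starts from
\begin{equation}\label{eq:ic}
(Y,W,V)=\big(-(|b|/p_-)^{1/\gamma},0,0\big).
\end{equation}
It stays in $V\ge0$, because $V'>0$ whenever $V<0$. We give two criteria for (H2) and (H3), both valid for general mechanisms, and then apply them to the rod.

\subsection{Light damping}

\begin{proposition}\label{prop:light}
Assume \eqref{eq:signs}, $p>0$ and $q/p_-<\sigma<q/p$. Then (H2) and (H3) hold for all sufficiently small $\delta\ge0$. At $\delta=0$,
\begin{equation}\label{eq:g0}
g^2=1+\frac{4B}{A}\,\sigma\Big(1-\frac{p\sigma}{q}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:open}, it suffices to treat $\delta=0$, for which $\Lambda=(-Y)_+^\gamma=-\Pi'(Y)$.

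\emph{The multiplier.} While the impact problem slips, $pV+qW$ and $\frac12W^2+p\Pi$ are conserved. A complete slipping impact takes $W$ from $-1$ to $1$, so $\nu_{\max}=2q/p>2\sigma$. For $\nu=2\sigma$, sticking begins at
\[
W_s=\frac{2p\sigma}{q}-1,\qquad 2p\,\Pi=1-W_s^2 .
\]
From then on $\frac12W^2+S\Pi$ is conserved, so $g^2=W_s^2+(S/p)(1-W_s^2)$. With $S-p=qB/A$, this is \eqref{eq:g0}. Hence $g>1$.

\emph{Escape.} Put $\Lambda_c=a/q$ and $Y_c=-\Lambda_c^{1/\gamma}$. The assumption on $\sigma$ says that $|b|/p_-<\Lambda_c<|b|/p$. Consider any state with
\begin{equation}\label{eq:class}
V=0,\qquad Y\ge Y_c,\qquad W\ge0,\qquad(Y,W)\ne(Y_c,0).
\end{equation}
The state \eqref{eq:ic} is of this kind. Forward slip begins, and $(Y,W)$ follows a periodic orbit of $Y''=b+p\Lambda$, whose centre lies in $Y<Y_c$. Let $L$ be its period, and let $W_c>0$ be the speed at which it crosses $Y=Y_c$.

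During one period, $Y<Y_c$ on a single interval $(\tau_1,\tau_2)$, with $0<\tau_1<\tau_2\le L$. The function $\int_0^\tau q(\Lambda_c-\Lambda)$, which equals $V$ during slip, decreases on this interval and increases outside it. The mean of $\Lambda$ over a period is $|b|/p>\Lambda_c$, so this function is negative at $L$, and hence at $\tau_2$. Therefore $V$ returns to zero inside $(\tau_1,\tau_2)$, at some depth $Y_s<Y_c$.

The contact now sticks for as long as $Y<Y_c$, with
\[
Y''=b+p\Lambda+\frac{qB}{A}(\Lambda-\Lambda_c).
\]
This is again a conservative oscillator with a convex potential. Conservation of energy shows that it returns to $Y_c$ with a speed $W_{\rm new}>0$ given by
\begin{equation}\label{eq:gain}
W_{\rm new}^2=W_c^2+\frac{2qB}{A}\int_{Y_s}^{Y_c}(\Lambda-\Lambda_c)\,dY>W_c^2 .
\end{equation}
We are back in \eqref{eq:class}, now with $Y=Y_c$ and $W_c=W_{\rm new}$, and the cycle repeats. For cycles that start at $Y_c$, the gain in \eqref{eq:gain} is a positive continuous function of $W_c>0$. Hence $W_c\to\infty$.

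For large $W_c$, the slip from $Y_c$ reaches $Y=0$ in a time $\OO(1/W_c)$, with $W=W_c+o(1)$ and $V=o(1)$. So the layer orbit escapes.
\end{proof}

\subsection{The inconsistent region}

\begin{proposition}\label{prop:pain}
Fix $A,B,C,\mu$ with $p<0$, and fix $\delta\ge0$. Then (H2) and (H3) hold whenever $a>0$, $b<0$ and $\sigma$ is sufficiently large.
\end{proposition}

\begin{proof}
From $\mu B>C>B^2/A$ we get $0<B<\mu A$. The frozen system and \eqref{eq:ic} are invariant under
\[
(Y,W,V,\tau,a,b)\mapsto\big(k^2Y,\ k^{\gamma+1}W,\ k^{\gamma+1}V,\ k^{1-\gamma}\tau,\ k^{2\gamma}a,\ k^{2\gamma}b\big).
\]
So we may take $a=1$ and $b=-1/\sigma$, with $\sigma\ge1$.

\emph{Step 1: release.} We claim that there are $\kappa,M>0$, independent of $\sigma$, such that every solution with $V=0$, $Y\le0$ and $W\le-M$ later takes off with speed at least $\kappa|W|$ and with $|V|\le c$.

Apply \eqref{eq:impact} with $\eps=1$ and $r=(W^2+|Y|^{\gamma+1})^{1/2}$. The scaled initial point lies on the compact arc $W^2+|Y|^{\gamma+1}=1$, $Y\le0$, $W\le0$. For $a=b=0$, Lemmas~\ref{lem:impact}(a) and~\ref{lem:comp} show that the take-off time and speed are continuous on this arc. So the speed is at least some $2\kappa>0$. The scaled values of $a$ and $b$ are at most $\rho\le1/r$ in modulus, and Lemma~\ref{lem:comp} gives the claim.

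\emph{Step 2: compression.} Suppose that forward slip begins with $Y\le0$, $W\le0$ and $V=V_0\ge0$. During slip, $W'=b+p\Lambda\le b<0$. If slip lasted forever, then $\Lambda\to\infty$, contradicting $V'=1-q\Lambda$ and $V>0$. So slip ends after a finite time $\tau_s$, with $V=0$ and $Y,W<0$. Since $(pV+qW)'=p+qb<p$,
\begin{equation}\label{eq:comp}
|W(\tau_s)|\ge\frac{|p|}{q}\,(V_0+\tau_s).
\end{equation}

\emph{Step 3: escape.} As $\sigma\to\infty$, both $b$ and the point \eqref{eq:ic} tend to zero. Near the origin, $\Lambda\le c(|Y|+|W|)$. By Gronwall's inequality, $\Lambda<1/q$ on any fixed time interval once $\sigma$ is large. So the layer orbit begins with forward slip, whose duration tends to infinity with $\sigma$. By \eqref{eq:comp} and Step 1, for large $\sigma$ there is a take-off with speed $W_0\ge\kappa M$.

Assume also that $\kappa|p|\sigma/q\ge1$. After a take-off with speed $W_n\ge\kappa M$, the flight lands with $V\ge2\sigma W_n$. By \eqref{eq:comp}, the following slip ends with
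\[
|W|\ge2|p|\sigma W_n/q\ge M .
\]
Step 1 gives a further take-off with $W_{n+1}\ge2W_n$ and $|V|\le c$. This proves (H3).

Finally, every $\nu>0$ is a sticking ratio, by Lemma~\ref{lem:impact}. In the impact problem with $\nu=2\sigma$, conservation of $pV+qW$ shows that sticking begins with $W\le-2|p|\sigma/q$. So $g\ge4\kappa|p|\sigma/q>1$, which proves (H2).
\end{proof}

\subsection{Variation of the multiplier}

\begin{lemma}\label{lem:analytic}
Let $0<B<\mu A$ and $\delta>0$. Then $R$ is real analytic on $(0,\nu_{\max})$, and $R(0+)\le1$. In particular, if $R>1$ somewhere, then $R$ is not constant on any interval.
\end{lemma}

\begin{proof}
For $\tau>0$ and until $\Lambda$ vanishes, the slipping solution of the impact problem lies in the open set $\{Y<0,\ \Lambda>0\}$, where the vector field is analytic. The sticking time $\tau_s$ solves $q\int_0^{\tau_s}\Lambda=\nu$, so it is analytic in $\nu$, and so is the state at that time.

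The sticking equation $Y''=S\Lambda$ is analytic in the same set. By Lemma~\ref{lem:impact}(a), the solution leaves this set at a zero of $(-Y)^{(\gamma+1)/2}-\delta W$ with $Y<0$ and $W>0$. The zero is simple, since the time derivative there is $-\frac{\gamma+1}2\chi(Y)W<0$. Afterwards $W$ is constant and equal to $R$. So $R$ is analytic.

By Lemma~\ref{lem:comp}, $R(0+)$ is the take-off speed from $(0,-1,0)$. Along that solution $\frac12W^2+S\Pi$ does not increase, so $R(0+)\le1$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:rod}}

It remains to choose $(\theta,\phi)$ at $\xi_*$, with $0<\theta<\pi/2$ and $0<\phi^2<\cos\beta/\sin\theta$. Then $B>0$, $b<0$, and
\[
\sigma=\frac{\sin\beta-\phi^2\cos\theta}{\cos\beta-\phi^2\sin\theta}.
\]
As $\phi^2$ runs over its interval, $\sigma$ increases from $\tan\beta$ to $+\infty$ if $\theta+\beta>\pi/2$. It decreases from $\tan\beta$ to $-\infty$ if $\theta+\beta<\pi/2$. In both cases $\partial_\phi\sigma\neq0$.

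(a) For $\theta$ near $0$ or near $\pi/2$, we have $0<B<\mu A$ and $0<p<p_-$. The non-empty interval $(q/p_-,q/p)$ shrinks to $\mu(1+\alpha)$ as $\theta\to\pi/2$, and to $\mu/(1+\alpha)$ as $\theta\to0$. If $\tan\beta<\mu(1+\alpha)$, take $\theta$ near $\pi/2$. Otherwise $\tan\beta>\mu/(1+\alpha)$, and we take $\theta$ near $0$. In either case some $\phi$ puts $\sigma$ in this interval, and Proposition~\ref{prop:light} applies.

(b) Take $\theta\in(\theta_1,\theta_2)$ with $\theta+\beta>\pi/2$. Then $p<0$, and $\sigma$ can be made as large as we please. So Proposition~\ref{prop:pain} applies.

In both cases (H1)--(H3) hold at $z_0$, and by \eqref{eq:open} they hold nearby. For each nearby $\theta$, Lemma~\ref{lem:analytic} shows that $\phi\mapsto g$ is analytic and not constant. Preimages of null sets under such a function are null. By Fubini's theorem, the same is true of $(\theta,\phi)\mapsto g$.

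Finally, $\dot v>0$ along the slip from $z_0$. For each fixed initial $v$, the map $\zeta\mapsto\zeta_*=(\theta,\phi)$ is therefore a map between transversal sections of the flow \eqref{eq:slip}, and hence a local diffeomorphism. A second use of Fubini's theorem gives (H4). \qed

\section{Discussion}\label{sec:disc}

The motions $\xi(z,\psi)$ and the multiplier $g$ are determined by the rigid equations and the impact law \eqref{eq:R}. The passage through the layer enters \eqref{eq:phase} only through $K$, which has no effect on the limit law. The two unrelated kinds of uncertainty in Theorem~\ref{thm:law}(b) and (c) give the same law.

This law makes a simple prediction. By \eqref{eq:times}, for $1<\kappa<g$, the probability of an impact between $t_*+h$ and $t_*+\kappa h$ tends to $\ln\kappa/\ln g$ as $h\to0$. So the early impact times are uniformly distributed on a logarithmic scale.

There is also a consequence for simulation with penalty forces. On the open set of Theorem~\ref{thm:rod}, increasing the stiffness does not produce convergence. Multiplying it by $g^{2\gamma}$ leaves $\psi_\eps$ unchanged, so a refinement study with that ratio would appear to converge, to a motion that depends on the first stiffness tried.

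In Proposition~\ref{prop:pain}, every bounce passes through the compression, sticking and lift-off phases analysed in \cite{HK}. Each such event has a definite outcome. The indeterminacy comes from the unbounded number of them that separates the scale of the compliance from the scale of the body. On a level surface the rod has $aB\le0$, so \eqref{eq:signs} and its mirror image both fail. This is why the mechanism described here does not appear in that setting, although it does on any slope.

The results have limits. They concern one planar contact with normal compliance of the form \eqref{eq:law}, and a time interval that extends a fixed distance beyond the end of slip. The open sets are open among slipping states. Hypothesis (H3) is a sufficient condition, and we have not classified all layer orbits. The number of times the phase winds across a set of initial states grows only like $\ln\eps^{-1}$, so convergence in law should be expected to be slow. For small $\mu$, formula \eqref{eq:g0} gives $g-1=\OO(\mu^4)$ in the range of Proposition~\ref{prop:light}, so we expect $\delta_0$ to be very small there.

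\section{Conclusions}\label{sec:conc}

We have determined the infinite stiffness limit of a compliant frictional contact at the onset of reverse chatter. The compliant solution follows a rigid motion whose phase is $\ln(\eps K)/\ln g$. No choice of stiffnesses makes it converge on a set of positive measure, and the sticking motion predicted by the constraint-based method is not even a limit point. The solutions do converge in law, to the uniform distribution on a circle of rigid motions.

For Painlev\'e's rod this occurs on every incline and for arbitrarily small friction when the damping is light. In the Painlev\'e range, on a steep enough incline, no finite damping removes it. At these states compliance cannot select one rigid motion, but it does select one probability law.

\begin{thebibliography}{99}

\bibitem{CV} A.~R. Champneys and P.~L. V\'arkonyi. The Painlev\'e paradox in contact mechanics. \emph{IMA J. Appl. Math.}, 81:538--588, 2016.

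\bibitem{CHK} N.~Cheesman, S.~J. Hogan, and K.~Uldall Kristiansen. The geometry of the Painlev\'e paradox. arXiv:2110.14324, 2021.

\bibitem{DM} T.~D. Drivas and A.~A. Mailybaev. ``Life after death'' in ordinary differential equations with a non-Lipschitz singularity. arXiv:1806.09001, 2018.

\bibitem{DMR} T.~D. Drivas, A.~A. Mailybaev, and A.~Raibekas. Statistical determinism in non-Lipschitz dynamical systems. arXiv:2004.03075, 2020.

\bibitem{DY} P.~E. Dupont and S.~P. Yamajako. Stability of frictional contact in constrained rigid-body dynamics. \emph{IEEE Trans. Robotics Automation}, 13:230--236, 1997.

\bibitem{Fil} A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{FH} M.~Freidlin and W.~Hu. On stochasticity in nearly-elastic systems. arXiv:1203.5468, 2012.

\bibitem{GB} F.~G\'enot and B.~Brogliato. New results on Painlev\'e paradoxes. \emph{Eur. J. Mech. A/Solids}, 18:653--677, 1999.

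\bibitem{HK} S.~J. Hogan and K.~Uldall Kristiansen. On the regularization of impact without collision: the Painlev\'e paradox and compliance. arXiv:1610.00143, 2016.

\bibitem{KH} K.~Uldall Kristiansen and S.~J. Hogan. Le canard de Painlev\'e. arXiv:1703.07665, 2017.

\bibitem{McC} N.~H. McClamroch. A singular perturbation approach to modeling and control of manipulators constrained by a stiff environment. In \emph{Proc. 28th Conf. Decision Contr.}, pages 2407--2411, 1989.

\bibitem{NDC} A.~Nordmark, H.~Dankowicz, and A.~R. Champneys. Friction-induced reverse chatter in rigid-body mechanisms with impacts. \emph{IMA J. Appl. Math.}, 76:85--119, 2011.

\bibitem{NVC} A.~Nordmark, P.~L. V\'arkonyi, and A.~R. Champneys. Dynamics beyond dynamic jam; unfolding the Painlev\'e paradox singularity. arXiv:1707.08343, 2017.

\bibitem{Painleve} P.~Painlev\'e. Sur les lois du frottement de glissement. \emph{C. R. Acad. Sci. Paris}, 121:112--115, 1895.

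\bibitem{SJ} D.~J.~W. Simpson and M.~R. Jeffrey. Fast phase randomisation via two-folds. arXiv:1507.06003, 2015.

\bibitem{Stewart} D.~E. Stewart. Convergence of a time-stepping scheme for rigid-body dynamics and resolution of Painlev\'e's problem. \emph{Arch. Ration. Mech. Anal.}, 145:215--260, 1998.

\bibitem{SzJ} R.~Szalai and M.~R. Jeffrey. Non-deterministic dynamics of a mechanical system. arXiv:1402.3411, 2014.

\bibitem{Tsuji} Y.~Tsuji, T.~Tanaka, and T.~Ishida. Lagrangian numerical simulation of plug flow of cohesionless particles in a horizontal pipe. \emph{Powder Technol.}, 71:239--250, 1992.

\bibitem{Zhao} Z.~Zhao, C.~Liu, B.~Chen, and B.~Brogliato. Asymptotic analysis of Painlev\'e's paradox. \emph{Multibody Syst. Dyn.}, 35:299--319, 2015.

\end{thebibliography}

\end{document}
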